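\documentclass[12pt]{report}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[chapter]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\title{Fusion Categories and Simplifying Skein Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuperberg's rank $2$ spiders have finitely many skein relations which evaluate every closed diagram by making it smaller, and the diagrams to which no relation applies form a basis. We determine which of these two properties survive for fusion categories and finite depth subfactors. The first always does: for every finite generating set there are finitely many relations, each removing a loop or lowering the number of generators, which evaluate all closed diagrams. This includes the extended Haagerup planar algebra with its single generator. The second never does: a nontrivial spherical fusion category over $\C$ has no finite confluent skein theory, for any choice of generators and any reduction order.

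The positive result comes from a gap theorem for finitely generated planar algebras. The number of generators needed to span the diagrams with $n$ boundary points is either linear in $n$, in which case such relations exist, or at least quadratic for infinitely many $n$. We finish with examples showing that the relations can fail to exist in the quadratic case, and that their size cannot be bounded independently of the fusion category.
\end{abstract}

\chapter{Introduction}

A skein theory describes a planar algebra \cite{Jon99}, or equivalently a pivotal category with chosen generating objects, by labeled planar graphs and local linear relations. The model examples are the rank $2$ spiders of \cite{Kup96}. Each of their relations replaces a small face by simpler diagrams. As a result closed diagrams can be evaluated monotonically, and since the relations are confluent (cf.\ \cite{SW07}), the diagrams without small faces form a basis. The project of finding and exploiting skein theories for other planar algebras was named the Kuperberg program in \cite{MPS10}.

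For finite depth subfactors this program has produced rather different algorithms. Monotone evaluation is available in special families, such as the exchange relation planar algebras of \cite{Lan02}. However, the extended Haagerup planar algebra was constructed in \cite{BMPS12} with the jellyfish algorithm, which may multiply the number of generators in a diagram before removing any. The scope of that method was studied in \cite{BP14}. In \cite{KT11} every finite depth subfactor planar algebra was given a finite presentation, with no requirement that the relations simplify diagrams. This leaves two questions. Is it ever necessary to enlarge a closed diagram in order to evaluate it? And when does a fusion category have a confluent skein theory like those of \cite{Kup96}? We answer both. We know of no earlier answer to either in this generality.

\section{Monotone Evaluation}

Fix a finite set of generators. Call a relation \textbf{simplifying} if it writes one diagram as a linear combination of smaller ones, where we compare first the number of generators and then the number of closed loops. A set of such relations \textbf{evaluates closed diagrams} if one of them applies to each nonempty closed diagram. In that case, applying the relations in any order turns every closed diagram into a scalar. Precise definitions are in Chapter \ref{ch:defs}.

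\begin{thm}\label{intro:evaluation}
Let $P$ be a planar algebra of finite depth over any field. For every finite generating set of $P$, there is a finite set of simplifying relations which evaluates closed diagrams.
\end{thm}

This applies to every spherical fusion category with any generating objects, and to every finite depth subfactor. For example, closed diagrams in the extended Haagerup generator $S$ can be evaluated by removing loops and applying finitely many relations that each lower the number of copies of $S$.

\begin{remark}
If all simple objects are allowed as edge labels and all trivalent vertices as generators, it is well known that associativity moves remove a small face. That argument does not transfer to a prescribed generating set, because translating between generating sets can multiply the size of a diagram by a constant.
\end{remark}

Finite depth enters only through a growth condition. Let $f(n)$ be the least integer such that the spaces with $n$ boundary points are spanned by diagrams with at most $f(n)$ generators. We call $f$ the \textbf{area function}. It is linear in finite depth, and we prove the following gap theorem.

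\begin{thm}\label{intro:gap}
There is an absolute constant $c$ with the following property. Let $P$ be a planar algebra with finitely many generators, all of valence at most $\Delta$, where $\Delta\geq 2$. Then the following are equivalent:
\begin{enumerate}
\item $f(n)\leq n^2/(4c\Delta)^2$ for all sufficiently large $n$.
\item $f(n)=O(n)$.
\item There is a finite set of simplifying relations which evaluates closed diagrams, and such that a diagram with $n$ boundary points to which no relation applies has $O(n)$ generators.
\end{enumerate}
\end{thm}

For the planar algebra of a group presentation, $f$ is essentially the Dehn function, and the equivalence of the first two conditions is Gromov's theorem that a subquadratic isoperimetric inequality implies a linear one \cite{Gro87,Ols91,Bow95}. That theorem, together with Dehn's algorithm, is the model for our statement. Our proof uses the planar separator theorem of \cite{LT80}. The idea of replacing a large subgraph with small boundary by a smaller equivalent one is also familiar from graph algorithms \cite{ACPS93}.

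\section{Confluence}

A finite confluent skein theory gives a basis consisting of the diagrams which avoid finitely many subdiagrams. We call any basis of this form a \textbf{local basis}. The notion makes no reference to a reduction order, so the next theorem rules out all orders at once.

\begin{thm}\label{intro:confluence}
A nontrivial planar algebra of fusion type has no local basis, for any finite generating set. In particular, it has no finite confluent skein theory.
\end{thm}

\begin{coro}
None of the following has a finite confluent skein theory:
\begin{enumerate}
\item a spherical fusion category over $\C$ with more than one simple object, with any finite set of generating objects;
\item the planar algebra of an irreducible finite depth subfactor of index greater than $1$.
\end{enumerate}
\end{coro}

So the confluence of the rank $2$ spiders is lost in every nontrivial semisimple quotient at a root of unity, and adding finitely many generators cannot restore it. The proof counts symmetric basis diagrams by the trace of a rotation, as was done for webs in \cite{PPR09}. We show that locality, together with the periodicity of Frobenius--Schur indicators proved in \cite{NS07b}, forces these traces to be constant. This is incompatible with their known values.

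\begin{remark}
Theorem \ref{intro:evaluation} comes with a bound on the size of the relations (Proposition \ref{prop:criterion}), but the bound is large. We do not give a short list of relations for any particular subfactor.
\end{remark}

\chapter{Planar Algebras and Skein Relations}\label{ch:defs}

This chapter fixes conventions broad enough to cover both shaded and unshaded planar algebras, and states the three results from the literature on which the proofs depend.

\section{Planar Algebras}

Fix a field $k$, a finite set of region colors, and a finite set of strand types. A strand type may be oriented or unoriented, and it prescribes the colors on its two sides. A \textbf{word} records the colors and strands met along a path transverse to the strands. Its length $|w|$ is the number of strands, and $w^*$ is the word read along the reversed path. A word is \textbf{closed} if it begins and ends with the same color.

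A \textbf{planar algebra} $P$ assigns a vector space $P_w$ to each closed word and a multilinear map to each planar tangle, compatibly with isotopy and composition \cite{Jon99}. We always assume that every $P_w$ is finite dimensional, and that for the empty word of each color $P_w$ is one dimensional and spanned by the empty diagram.

Words are the objects of a category with $\Hom(u,v)=P_{u^*v}$ when $u$ and $v$ have the same initial color and the same final color, and $\Hom(u,v)=0$ otherwise. Let $\cC$ be its completion under direct sums and summands. The closed words based at a color $i$ generate a pivotal category $\cC_i$, in which $P_w=\Hom(\one,w)$.

\begin{defn}
$P$ has \textbf{finite depth} if there is a $\delta$ such that, for every word $u$ of length $\delta+1$, the identity of $u$ is a sum of morphisms which each factor through a shorter word.

$P$ is of \textbf{fusion type} if $k=\C$, the category $\cC$ is semisimple with finitely many simple objects, and each $\cC_i$ is spherical. It is then \textbf{nontrivial} if some $\cC_i$ has a simple object other than $\one$.
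\end{defn}

Fusion type implies finite depth: choose $\delta$ so that every simple object is a summand of a word of length at most $\delta$, and decompose $u$ into simple objects. A spherical fusion category with chosen generating objects gives a planar algebra of fusion type with one color. A finite depth subfactor gives one with two colors. If the subfactor is irreducible and $x$ is its strand, then $xx^*$ contains $\one$ once and has dimension equal to the index, so the planar algebra is nontrivial when the index exceeds $1$.

\section{Diagrams and Relations}

Fix finitely many \textbf{generators} $g\in P_{w(g)}$ with $1\leq |w(g)|\leq\Delta$, where $\Delta\geq2$. A \textbf{diagram} is a finite graph in a disk, possibly with closed strands containing no vertex, which we call \textbf{loops}. Its regions are colored and its strands have types. Each interior vertex carries a generator and a starred corner from which the word of that generator is read. One boundary arc is marked, and the \textbf{boundary word} is read from there. Diagrams are taken up to orientation preserving homeomorphisms of the disk respecting these data. We write $|D|$ for the number of interior vertices, and ``vertex'' will always mean an interior vertex.

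A diagram with boundary word $w$ has a \textbf{value} in $P_w$. We assume that the generators generate $P$, meaning that these values span each $P_w$. Hence the area function $f$ is finite, and $f(0)=0$.

\begin{remark}
Many skein theories have symmetric vertices. To include them, we allow each generator to come with a group of rotations which preserve $w(g)$ and multiply $g$ by scalars, and we record the star only modulo this group. The value of a diagram is then defined up to a nonzero scalar, which is fixed by choosing the stars. All of our results hold for any choice of these groups.
\end{remark}

Let $U$ be a closed disk in the interior of the disk of $D$, whose boundary is transverse to the strands and misses the vertices. Then $D\cap U$, with any choice of marked arc, is a \textbf{subdiagram} of $D$. Given a set $\cF$ of diagrams, we say that $D$ is \textbf{reduced} if no subdiagram of $D$ lies in $\cF$. Subdiagrams of a reduced diagram are reduced, and being reduced does not depend on the marked arc.

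\begin{defn}
A \textbf{simplifying relation} is an equality $E=\sum_t a_tE_t$ which holds in $P$, where each $E_t$ has fewer vertices than $E$, or equally many vertices and fewer loops. A diagram is reduced with respect to a set of such relations if it is reduced with respect to their left sides. The relations \textbf{evaluate closed diagrams} if the only reduced closed diagrams are empty.
\end{defn}

The relations that we construct either lower the number of vertices or replace an empty loop by a scalar. They therefore remain simplifying inside any larger diagram, and applying them repeatedly must terminate.

\begin{defn}
A \textbf{local basis} of $P$ is given by a finite set $\cF$ such that, for every closed word $w$, the values of the reduced diagrams with boundary $w$, one for each diagram, form a basis of $P_w$.
\end{defn}

If $P$ is presented by finitely many terminating and confluent rules, each replacing a diagram by a linear combination of diagrams, then the left sides give a local basis by the diamond lemma.

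\section{Three Known Results}

\begin{thm}[\cite{LT80}]\label{thm:separator}
There is a constant $c\geq1$ such that, for every planar graph with $A$ vertices and every $r\geq1$, one can delete at most $cA/\sqrt r$ vertices so that each remaining component has at most $r$ vertices.
\end{thm}

This is the constant $c$ of Theorem \ref{intro:gap}.

For an object $Y$ of a pivotal category, the \textbf{Frobenius--Schur indicator} $\nu_n(Y)$ is the trace of the map on $\Hom(\one,Y^{\otimes n})$ which rotates the factors by one step. In particular $\nu_1(Y)=\dim\Hom(\one,Y)$. We write $d(Y)$ for the categorical dimension.

\begin{thm}[\cite{NS07a,NS07b}]\label{thm:indicators}
For every spherical fusion category over $\C$ there is an integer $N\geq1$ such that $\nu_{n+N}(Y)=\nu_n(Y)$ and $\nu_N(Y)=d(Y)$ for all objects $Y$ and all $n\geq1$.
\end{thm}

Here $N$ is the Frobenius--Schur exponent. The statement for simple objects is in \cite{NS07b}, and it extends to all objects because indicators are additive \cite{NS07a}.

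\begin{thm}[Ker\'ekj\'art\'o, cf.\ \cite{CK94}]\label{thm:rotation}
An orientation preserving homeomorphism of finite order of the closed disk is conjugate to a rotation.
\end{thm}

\chapter{Proving Monotone Evaluation}

Here we prove Theorems \ref{intro:evaluation} and \ref{intro:gap}. Both follow from one criterion, which involves only finitely many values of the area function. Nothing in this chapter is used in the next.

\section{A Criterion at a Single Scale}

Put $\lambda=4c\Delta$. Suppose that $\theta\geq1$ satisfies
\begin{equation}\label{eq:scale}
f(b)\leq\theta b\qquad\text{for all integers }0\leq b\leq\lambda^2\theta,
\end{equation}
and put $r=\lambda^2\theta^2$. Let $\cR$ consist of the following relations.
\begin{enumerate}
\item Each diagram consisting of a single loop equals a scalar times the empty diagram.
\item Let $E$ be a diagram without loops, with $b\leq\lambda^2\theta$ boundary points, and with $f(b)<|E|\leq4r$. For each such $E$, we choose one expression of $E$ as a linear combination of diagrams with at most $f(b)$ vertices.
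\end{enumerate}
These expressions exist by the definition of $f$, and all the relations are simplifying. The left sides have boundedly many vertices and strands, so $\cR$ is finite. For the rest of this section, ``reduced'' refers to $\cR$.

\begin{lemma}\label{lem:small}
If $E$ is reduced, has $b\leq\lambda^2\theta$ boundary points, and has $|E|\leq4r$, then $E$ has no loops and $|E|\leq\theta b$.
\end{lemma}

\begin{proof}
Suppose that $E$ has a loop, and choose an innermost one. The disk just inside it contains a closed diagram with no loops and at most $4r$ vertices. If this diagram has a vertex, then it is a left side of the second kind, since $f(0)=0$. Otherwise it is empty, and the loop is a left side of the first kind. Both are impossible, so $E$ has no loops. Since $E$ is not itself a left side, $|E|\leq f(b)\leq\theta b$.
\end{proof}

To pass from small diagrams to large ones, we cut a diagram into small pieces along few edges. A piece may surround other pieces, in which case it is not a subdiagram. We therefore fill in its holes, and use induction to see that the filled piece is still small.

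\begin{prop}\label{prop:criterion}
Assume \eqref{eq:scale}. Every reduced diagram $D$ with $n$ boundary points satisfies
\begin{equation}\label{eq:linear}
|D|\leq 2r+2\theta n.
\end{equation}
Moreover $\cR$ evaluates closed diagrams. Each of its left sides has at most $64c^2\Delta^2\theta^2$ vertices.
\end{prop}

\begin{proof}
We prove \eqref{eq:linear} by induction on $A=|D|$, for all $n$ at once. It is clear when $A=0$.

Let $\Gamma$ be the plane graph formed by the vertices of $D$ and the strands with both ends at vertices. Apply Theorem \ref{thm:separator} to $\Gamma$, and let $Z$ be the set of edges of $\Gamma$ incident to the vertices that it selects. Since $\sqrt r=4c\Delta\theta$,
\begin{equation}\label{eq:cut}
|Z|\leq\frac{c\Delta A}{\sqrt r}=\frac{A}{4\theta}.
\end{equation}
Delete the edges in $Z$, keeping all vertices, and call the resulting components \textbf{pieces}. The pieces partition the vertices of $D$, and each piece $K$ has $|K|\leq r$ vertices.

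Choose thin, pairwise disjoint regular neighborhoods of the pieces. Since a piece $K$ is connected, the outer boundary circle of its neighborhood bounds a disk $U_K$ containing $K$. Let $D_K=D\cap U_K$, and let $b_K$ be its number of boundary points. Each of these points lies on a half-edge at $K$ which belongs either to an edge in $Z$ or to a strand running to the boundary of $D$. No half-edge is counted twice, so
\begin{equation}\label{eq:boundaries}
\sum_K b_K\leq n+2|Z|.
\end{equation}

Call $K$ \textbf{exceptional} if $U_K$ contains every vertex of $D$. There is at most one exceptional piece. Indeed, if a piece $K'\neq K$ lies in $U_K$, then so does its neighborhood, and hence $U_{K'}$ lies in the interior of $U_K$. This cannot also hold with $K$ and $K'$ exchanged.

We claim that $|K|\leq\theta b_K$ for every piece which is not exceptional.
\begin{itemize}
\item If $b_K>\lambda^2\theta$, then $|K|\leq r=\theta\cdot\lambda^2\theta<\theta b_K$.
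\item If $b_K\leq\lambda^2\theta$, we use that $D_K$ is reduced and has fewer vertices than $D$. By induction, $|D_K|\leq2r+2\theta b_K\leq4r$. Lemma \ref{lem:small} then gives $|K|\leq|D_K|\leq\theta b_K$.
\end{itemize}
Summing over the pieces and using \eqref{eq:cut} and \eqref{eq:boundaries}, we get
\[
A\leq r+\theta\,(n+2|Z|)\leq r+\theta n+\frac A2,
\]
which is \eqref{eq:linear}.

If $D$ is reduced and closed, then $|D|\leq2r$. By Lemma \ref{lem:small} it has neither loops nor vertices, so it is empty. Finally, $4r=64c^2\Delta^2\theta^2$.
\end{proof}

\section{The Gap Theorem}

\begin{proof}[Proof of Theorem \ref{intro:gap}]
\begin{itemize}
\item $(1\Rightarrow3)$ Choose $b_0$ such that $f(b)\leq b^2/\lambda^2$ for $b\geq b_0$. Since $f(0)=0$, we can choose $\theta\geq1$ with $f(b)\leq\theta b$ for $b<b_0$. For $b_0\leq b\leq\lambda^2\theta$ we also have $f(b)\leq b^2/\lambda^2\leq\theta b$. So \eqref{eq:scale} holds, and Proposition \ref{prop:criterion} applies.
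\item $(3\Rightarrow2)$ Applying a simplifying relation inside a diagram can only lower its number of vertices or leave that number unchanged. Suppose that a diagram $D$ without loops is not a linear combination of diagrams with fewer vertices. A left side occurring in $D$ would have no loops, so its relation would lower the number of vertices. Hence $D$ is reduced. Each $P_w$ is spanned by such diagrams, because a loop together with everything inside it can be replaced by a scalar. Therefore $f(n)=O(n)$.
\item $(2\Rightarrow1)$ This is immediate.
\end{itemize}
\end{proof}

\section{Finite Depth}

\begin{lemma}\label{lem:depth}
If $P$ has finite depth, then for every finite generating set there is a $\theta\geq1$ such that $f(n)\leq\theta n$ for all $n$.
\end{lemma}

\begin{proof}
For each of the finitely many words $u$ of length $\delta+1$, write
\[
\id_u=\sum_j \alpha_{u,j}\circ\beta_{u,j},\qquad \beta_{u,j}:u\to v_{u,j},\quad \alpha_{u,j}:v_{u,j}\to u,\quad |v_{u,j}|\leq\delta.
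\]
Choose $\theta\geq1$ so that $f(n)\leq\theta$ for $n\leq\delta$, and so that every $\alpha_{u,j}$ is a linear combination of diagrams with at most $\theta$ vertices. The inequality then holds for $n\leq\delta$.

Now let $w$ be a closed word of length $n>\delta$, and write $w=uu'$ with $|u|=\delta+1$. For $x\in P_w=\Hom(\one,w)$ we have
\[
x=\sum_j(\alpha_{u,j}\otimes\id_{u'})\circ x_j,\qquad x_j=(\beta_{u,j}\otimes\id_{u'})\circ x\in P_{v_{u,j}u'}.
\]
Each word $v_{u,j}u'$ has length at most $n-1$. By induction, $x_j$ is a linear combination of diagrams with at most $\theta(n-1)$ vertices. Attaching $\alpha_{u,j}$ adds at most $\theta$ more.
\end{proof}

Theorem \ref{intro:evaluation} follows from Lemma \ref{lem:depth} and Proposition \ref{prop:criterion}.

\chapter{Rotation and the Failure of Confluence}

In this chapter we prove Theorem \ref{intro:confluence}. We first identify diagrams having a symmetry of large order with branched covers. We then compare covers of different degrees, which is where locality is used.

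\section{Symmetric Diagrams}

Call a diagram \textbf{attached} if each of its components meets the boundary of the disk. In particular an attached diagram has no loops. Fix a nonempty closed word $w$. Let $\rho$ denote rotation by $|w|$ boundary points, acting both on diagrams with boundary $w^n$ and on $P_{w^n}$. We choose its direction so that $\tr\rho=\nu_n(w)$.

A \textbf{pointed diagram} is an attached diagram $E$ with boundary $w$, together with a choice of one region. Let $E^{(n)}$ be its preimage in the $n$-fold cyclic cover of the disk, branched at an interior point of that region. By path lifting, $E^{(n)}$ is an attached diagram with boundary $w^n$. The choice of lift of the marked arc does not matter, since the lifts are permuted by deck transformations.

\begin{lemma}\label{lem:covers}
For $n>\Delta$, the map $E\mapsto E^{(n)}$ is a bijection from pointed diagrams to attached diagrams $D$ with boundary $w^n$ and $\rho D=D$. The value of each such diagram is a vector fixed by $\rho$.
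\end{lemma}

\begin{proof}
An attached diagram together with the boundary circle is a connected graph, so it gives a cell decomposition of the disk. Two such diagrams are equal exactly when their cell decompositions are isomorphic, preserving the orientation, the labels and the marked arc. An orientation preserving isomorphism is determined by the image of one boundary arc.

So if $\rho D=D$, there is a unique automorphism $\sigma$ of $D$ which shifts the boundary by $|w|$ points, and it has order $n$. Extend $\sigma$ affinely over the triangles of the barycentric subdivision. This gives a homeomorphism of order $n$, which by Theorem \ref{thm:rotation} has one fixed point $z$ and generates a free action elsewhere. If $z$ were on the graph, then the half-edges at $z$ would be permuted freely. There are between $1$ and $\Delta$ of them, so this is impossible, and $z$ lies in a region. The quotient by $\sigma$, with the region containing the image of $z$, is a pointed diagram whose $n$-fold cover is $D$. Conversely, $\rho E^{(n)}=E^{(n)}$, and the automorphism $\sigma$ of $E^{(n)}$ is a generating deck transformation. So the two constructions are inverse to each other.

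For the last statement, choose stars at the vertices of $E$ and lift them to $E^{(n)}$. The deck transformation preserves these stars, so $\rho$ fixes the value exactly.
\end{proof}

\section{Reduced Covers}

Now suppose that a finite set $\cF$ gives a local basis of $P$. Choose $n_0$ larger than $\Delta$ and larger than the number of vertices of every diagram in $\cF$. For $n\geq n_0$, let $A_n$ be the set of pointed diagrams $E$ for which $E^{(n)}$ is reduced.

\begin{lemma}\label{lem:trace}
For $n\geq n_0$, the set $A_n$ is finite and $\nu_n(w)=|A_n|$ in $k$.
\end{lemma}

\begin{proof}
We first check that reduced diagrams are attached. For each color, exactly one closed diagram with that outer color is reduced, because the corresponding space is one dimensional. This diagram contains the empty diagram of that color as a subdiagram, so the empty diagram is reduced, and no nonempty closed diagram is. A component which misses the boundary, together with everything that it encloses, is a nonempty closed subdiagram. Hence it cannot occur in a reduced diagram.

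Rotation permutes the finitely many reduced diagrams with boundary $w^n$, so $\rho$ has a monomial matrix in the local basis. By Lemma \ref{lem:covers}, its nonzero diagonal entries are indexed by $A_n$ and are all equal to $1$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $n\geq n_0$, and suppose that $E^{(n)}$ is not reduced. Then:
\begin{enumerate}
\item $E^{(nm)}$ is not reduced for any $m\geq1$.
\item $E^{(m)}$ is not reduced for any sufficiently large $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D=E^{(n)}$, let $z$ be the branch point, and choose a disk $U$ with $D\cap U\in\cF$. We claim that $U$ can be chosen to miss $z$.

Suppose that $z\in U$, and let $Q$ be the component of $U\setminus D$ containing $z$. If $Q$ misses $\partial U$, then it is an entire region of $D$, and its frontier is a subgraph of $D$ contained in $U$. This subgraph has a vertex, since $D$ has no loops. It is also invariant under the deck group, which acts freely on vertices. So $D\cap U$ has at least $n$ vertices, contrary to the choice of $n_0$. Therefore some arc in $Q$ joins $z$ to $\partial U$. Removing a thin neighborhood of this arc from $U$ leaves a disk which misses $z$ and contains the same subdiagram. This proves the claim.

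Since $U$ is simply connected, it now lifts homeomorphically to every cover of the disk punctured at $z$. One such cover contains $E^{(nm)}$, which proves the first statement. For the second, lift $U$ to the universal cover. This is also the universal cover of the punctured disk of $E$, and we let $\tau$ generate the deck group over that disk. The lift $\widetilde U$ is compact, so $\tau^j\widetilde U\cap\widetilde U=\emptyset$ whenever $|j|$ is large. Hence, for all large $m$, the disk $\widetilde U$ embeds in the quotient by $\tau^m$, where it exhibits $D\cap U$ as a subdiagram of $E^{(m)}$.
\end{proof}

\section{Constancy of the Indicators}

\begin{proof}[Proof of Theorem \ref{intro:confluence}]
Suppose that $P$ is of fusion type and has a local basis. Fix a color $i$, and let $N$ be given by Theorem \ref{thm:indicators} for $\cC_i$. Let $w$ be a nonempty closed word based at $i$. Since $k=\C$, Lemma \ref{lem:trace} is an equality of integers.

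Let $n\geq n_0$ and $m\equiv1\pmod N$. By the first part of Lemma \ref{lem:lift}, we have $A_{nm}\subseteq A_n$. Since $nm\equiv n\pmod N$, we also have
\[
|A_{nm}|=\nu_{nm}(w)=\nu_n(w)=|A_n|,
\]
and so $A_{nm}=A_n$. Thus every $E\in A_n$ has reduced covers of arbitrarily large degree. By the second part of Lemma \ref{lem:lift}, this forces $E\in A_{n'}$ for every $n'\geq n_0$. Hence the sets $A_n$ with $n\geq n_0$ all coincide.

The sequence $\nu_n(w)$ is therefore eventually constant. It is also periodic, so it is constant. Comparing $n=N$ with $n=1$ gives
\begin{equation}\label{eq:dimension}
d(w)=\dim\Hom(\one,w).
\end{equation}
This holds for every nonempty closed word based at $i$, so we may apply it to $ww^*$ as well. Since $\cC_i$ is spherical, $d(w^*)=d(w)$, and we obtain
\[
\dim\End(w)=\dim\Hom(\one,ww^*)=d(w)^2=\bigl(\dim\Hom(\one,w)\bigr)^2.
\]
The left side is the sum of the squares of the multiplicities of all simple objects in $w$. The right side is the contribution of $\one$ alone. So $w$ is a direct sum of copies of $\one$. Every simple object of $\cC_i$ is a summand of a closed word, and $i$ was arbitrary, so $P$ is trivial.
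\end{proof}

\chapter{Examples and Counterexamples}

We close with examples coming from groups, which show the limits of both main results.

\section{Group Presentations}

Let $G$ have a finite presentation whose set of relators is closed under inversion. Take one color, and one oriented strand type for each generator of $G$. Put $P_w=k$ if $w=1$ in $G$ and $P_w=0$ otherwise, and let tangles act by multiplying scalars. For each relator $s$, take $1\in P_s$ as a generator. Every diagram has value $1$, and diagrams are dual to van Kampen diagrams. Hence these elements generate $P$, and $\max_{j\leq n}f(j)$ is the Dehn function of the presentation.

If $G$ is finite and $k=\C$, then $P$ is of fusion type. If $G$ is infinite and hyperbolic, then $P$ does not have finite depth, but Theorem \ref{intro:gap} still gives a monotone evaluation algorithm.

\section{Failure of Monotone Evaluation at Quadratic Area}

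For $m\geq2$, present $(\Z/m)^3$ with generators $x_1,x_2,x_3$ and relators $[x_i,x_j]^{\pm1}$ and $x_i^{\pm m}$. For $m=\infty$, present $\Z^3$ by the commutators alone. A commutator vertex is a crossing of two strands of different types.

When $m=\infty$ we have $f(n)\leq n^2/8$. Indeed, we can join the incoming and outgoing boundary points of each type by disjoint chords, and any two of the $n/2$ chords cross at most once.

\begin{prop}
For these generators, any finite set of simplifying relations which evaluates closed diagrams has a left side with more than $m/2$ vertices. In particular, no such set exists when $m=\infty$.
\end{prop}

\begin{proof}
Suppose that every left side has at most $m/2$ vertices and at most $M$ regions. Choose an integer $\ell>M$. On the surface of the cube $[0,\ell]^3$, draw a strand of type $i$ along each level curve where the $i$th coordinate is a half-integer, oriented as the boundary of the lower side. Removing a small disk from one region gives a nonempty closed diagram $D$ without loops. Its regions correspond to the lattice points on the surface, and crossing a strand changes one coordinate by $1$.

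Some left side $E$ must occur in $D$. A crossing of types $i$ and $j$ lies on one of the two faces of the cube on which the third coordinate is constant. Any two regions of $E$ are joined by a path crossing fewer than $\ell$ strands, so all crossings of types $i$ and $j$ in $E$ lie on the same face. They therefore have the same sign. Let $a_{ij}\leq m/2$ be their number.

Let $E'$ be any diagram with the same boundary as $E$. The strands of type $i$ in $E$ and in $E'$ are $1$-chains with the same boundary modulo $m$, or over $\Z$ if $m=\infty$. Since we are in a disk, the signed numbers of crossings of types $i$ and $j$ in $E$ and $E'$ agree modulo $m$. An integer congruent to $\pm a_{ij}$ has absolute value at least $a_{ij}$, so $|E'|\geq\sum_{i<j}a_{ij}=|E|$. As $E$ has no loops, no diagram with this boundary is smaller than $E$. But $E$ has value $1$, so it cannot be the left side of a simplifying relation.
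\end{proof}

Thus the first condition in Theorem \ref{intro:gap} cannot be weakened to $f(n)=O(n^2)$, even if we only ask to evaluate closed diagrams. The finite values of $m$ show that the relations in Theorem \ref{intro:evaluation} cannot have a bounded number of vertices as the fusion category varies.

\section{Bases Which Are Not Local}

Consider the planar algebra of $\Z/2$ over $\C$, with one unoriented strand type and no generators. Its diagrams without loops are noncrossing matchings, and all matchings of $2n$ points have the same value. We get a basis by choosing, for each $n$, the matching which pairs consecutive points starting from the marked arc. We also get a basis by taking equivalence classes of matchings under the move which reconnects two neighboring strands.

The first description depends on the marked arc, and the second uses a move that cannot be oriented. Theorem \ref{intro:confluence} excludes neither kind of basis. It says that no finite list of generators and forbidden subdiagrams can take their place, here or in any other nontrivial spherical fusion category.

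\end{document}
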